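\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Null}{\mathfrak{N}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\allowdisplaybreaks[2]

\begin{document}

\title[Prime ideals in enveloping algebras]{Degree bounds and decidability for prime ideals in enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the enveloping algebra of an $n$-dimensional Lie algebra over any field, and let $I$ be a proper two-sided ideal generated in degree at most $d$. We show that $I$ is prime as soon as $fUg\subseteq I$ forces $f\in I$ or $g\in I$ for all $f,g$ of degree at most $(2d)^{n^52^{3n+9}}$. The same number bounds the degrees of generators of the minimal primes over $I$. It follows that primeness is decidable, and minimal primes and radicals are computable, over fields such as $\mathbb{Q}$, and that geometrically prime ideals remain prime modulo almost all $p$. The main step is an upper bound on the Hilbert function of a prime quotient of $U$ in terms of its multiplicity.
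\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Lie algebra of finite dimension $n$ over a field $k$, and let $I$ be a proper two-sided ideal of its enveloping algebra $U=U(\g)$, given by generators of degree at most $d$. The ideal $I$ is prime if there are no $f,g\notin I$ with $fUg\subseteq I$. Can one decide whether this is so? Is it enough to look at $f,g$ of degree bounded in terms of $n$ and $d$? In this paper we answer both questions positively, with a bound that is polynomial in $d$ and independent of $k$ and of the structure constants of $\g$.

For abelian $\g$ the algebra $U$ is a polynomial ring, and both answers are known. Van den Dries and Schmidt \cite{vdDS} proved that a bound exists, and Schmidt-G\"ottsch \cite{SG} proved that it can be chosen polynomial in $d$. Simmons and Towsner \cite{ST}, whose term ``prime up to $b$'' we use below, gave an explicit polynomial of degree $2^{O(n^2)}$. A primality test based on Gr\"obner bases is due to Gianni, Trager, and Zacharias \cite{GTZ}.

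For general $\g$, the linear part of the theory is in place. Kandri-Rody and Weispfenning \cite{KRW} developed Gr\"obner bases for a class of algebras that includes $U$. Aschenbrenner and Leykin \cite{AL} proved doubly exponential degree bounds for these bases, for ideal membership, and for syzygies.

Less is known about primeness. Bueso, Castro, G\'omez-Torrecillas, and Lobillo \cite{BCGL} extended the test of \cite{GTZ} to a class of iterated Ore extensions of a field. This is a test for complete primeness, that is, for the quotient being a domain. The two notions agree for solvable Lie algebras in characteristic zero \cite[3.7.2]{Dix}, but they differ already for $\mathfrak{sl}_2$. There is also an extensive classification theory of primitive ideals, for instance \cite{Dix,Duflo}, but it does not start from a list of generators. We know of no earlier primeness test for arbitrary $\g$, and of no earlier uniform bound, even an ineffective one.

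Say that $I$ is \emph{prime up to $b$} if $fUg\subseteq I$ implies $f\in I$ or $g\in I$ whenever $f,g$ have degree at most $b$, and \emph{semiprime up to $b$} if this holds for $f=g$. Write $\sqrt I$ for the intersection of the primes containing $I$. We prove the following.

\begin{theorem}\label{thm:main}
For $n,d\geq1$ put
\[
b(n,d)=(2d)^{n^52^{3n+9}},\qquad b'(n,d)=(2d)^{n^52^{4n+11}}.
\]
Let $\g$ be an $n$-dimensional Lie algebra over any field, and let $I$ be a proper two-sided ideal of $U(\g)$ generated in degree at most $d$.
\begin{enumerate}
\item If $I$ is prime up to $b(n,d)$, then $I$ is prime.
\item There are at most $(2d)^{n2^n}$ primes minimal over $I$, and each is generated in degree at most $b(n,d)$.
\item The ideal $\sqrt I$ is generated in degree at most $b'(n,d)$. If $I$ is semiprime up to $b'(n,d)$, then $I=\sqrt I$.
\end{enumerate}
\end{theorem}

\noindent The proof is completed in Section \ref{sec:estimates}. The shape $(2d)^{2^{O(n)}}$ in (2) cannot be improved, by Chistov's lower bound \cite{Chistov} for abelian $\g$. In Section \ref{sec:apps} we deduce two corollaries.

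\begin{cor}\label{cor:algorithm}
Let $k$ be a computable perfect field over which univariate polynomials can be factored, for example a number field or a finite field. There is an algorithm that, given the structure constants of $\g$ and generators of a two-sided ideal $I\subseteq U(\g)$, decides whether $I$ is prime and computes generators of $\sqrt I$ and of each prime minimal over $I$.
\end{cor}

\begin{cor}\label{cor:reduction}
Let $\mathcal O$ be a commutative domain with fraction field $F$, let $\g$ be a Lie algebra over $\mathcal O$ that is free of finite rank, and let $f_1,\ldots,f_r\in U(\g)$. For a homomorphism from $\mathcal O$ to a field $K$, let $I_K$ be the two-sided ideal of $U(\g\otimes K)$ generated by the $f_i$. If $I_{\overline F}$ is prime, then there is a nonzero $a\in\mathcal O$ such that $I_K$ is prime whenever $a$ has nonzero image in $K$.
\end{cor}

\noindent The second corollary extends the Bertini--Noether theorem to enveloping algebras. For $\mathcal O=\mathbb Z$ it gives primeness modulo all but finitely many $p$.

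These results rest on a statement about a single prime ideal. Let $U_m$ be the space of elements of degree at most $m$.

\begin{theorem}\label{thm:mult}
Let $P$ be a prime ideal of $U$, and let $U/P$ have Gelfand--Kirillov dimension $D$ and multiplicity $e$. Put $c=e(e-1)/2$ if the characteristic of $k$ is zero or greater than $e$, and $c=ne^{n+1}$ otherwise.
\begin{enumerate}
\item $\dim_k U_m/(P\cap U_m)\leq e\binom{m+c+D}{D}$ for all $m\geq0$.
\item $P$ is generated in degree at most $(2e)^{n^42^{2n+8}}$.
\end{enumerate}
\end{theorem}

For polynomial rings, estimates like (1) are due to Nesterenko \cite{Nes} and Chardin \cite{Cha}, who obtains $c=0$. The usual commutative tools, projections and hyperplane sections, are not available here: a general subspace of $\g$ is not a subalgebra, and $U/P$ may be simple. We instead microlocalize $U/P$ and improve its filtration. The closest precedent for this is Ardakov's construction of valuations on prime filtered rings from maximal orders in microlocalizations \cite[Theorem C]{Ard}. We need in addition that the new graded ring is a finite module over the old one, as in Rees's theory of analytically unramified local rings \cite{Rees}, and we need a numerical inequality for it.

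\section{Outline of the argument}

Most of the work goes into Theorem \ref{thm:mult}(1). Let $A=U/P$. The commutative ring $\gr A$ is a finite module of rank $e$ over a polynomial ring $S$ in $D$ independent linear forms. The difficulty is that $\gr A$ can have nilpotent elements although $A$ is prime.

\begin{itemize}
\item We invert the elements of $A$ whose symbols lie in $S$, and complete. On the resulting Artinian ring we choose a minimal degree function $\varphi$. Minimality forces $G=\gr_\varphi A$ to be semiprime.

\item We show that $G$ is integral over a central polynomial ring. A semiprime graded algebra of this kind is a finite module, and the second coefficient of its Hilbert series satisfies an inequality. Transferring that inequality to $A$ proves Theorem \ref{thm:mult}(1).

\item A count of monomials shows that an ideal generated in degree at most $d$ contains a product of boundedly many primes of bounded multiplicity, among them its minimal primes.

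\item By the Hilbert function estimate, the elements of small degree in a prime generate it up to a module of lower dimension. One ideal quotient removes this module. This proves Theorem \ref{thm:mult}(2), and Theorem \ref{thm:main} follows.
\end{itemize}

We have not tried to optimize the constants.

\section{Preliminary definitions and results}\label{sec:prelim}

Throughout, $k$ is a field, $\g$ has dimension $n\geq1$, and $U=U(\g)$. ``Ideal'' means two-sided ideal. We use standard facts on Noetherian and filtered rings from \cite{KL,MR}.

Call a subspace $V\subseteq U$ \emph{stable} if $[\g,V]\subseteq V$. Products of stable subspaces are stable, and so is $I\cap U_m$ for an ideal $I$.

\begin{lemma}\label{lem:stable}
If $V$ is stable, then $UV=VU$. Consequently:
\begin{enumerate}
\item an ideal generated in degree at most $d$ is generated in degree at most $d$ as a left ideal;
\item if $P$ is prime and $fV\subseteq P$, then $f\in P$ or $V\subseteq P$.
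\end{enumerate}
\end{lemma}

\begin{proof}
We have $\g V+V=V\g+V$, so $U_mV=VU_m$ by induction. For (1) take $V=I\cap U_d$. For (2) note that $fUV=fVU\subseteq P$.
\end{proof}

A nonzero finitely generated $U$-module $M$ with a good filtration satisfies $\dim_kM_m=e\,m^D/D!+O(m^{D-1})$. The integers $\GK M=D\geq0$ and $e(M)=e\geq1$ are its \emph{dimension} and \emph{multiplicity}. We put $\GK0=-1$. For $j\geq 0$, let $e_j(M)$ be $e(M)$ if $\GK M=j$ and $0$ if $\GK M<j$. This function is additive in exact sequences of modules of dimension at most $j$. We call $M\neq0$ \emph{pure} if all its nonzero submodules have dimension $\GK M$, and we use the same word for modules over $\gr U$.

If $I\subseteq J$ are ideals, the filtration induced on $J/I$ is good on both sides. So $J/I$ has the same dimension and multiplicity as a left module and as a right module. We write $h_I(m)=\dim_kU_m/(I\cap U_m)$.

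\begin{theorem}[Sombra]\label{thm:lower}
Let $I$ be an ideal, and let $D\geq0$ and $e\geq1$. Suppose that $\GK U/I>D$, or that $\GK U/I=D$ and $e(U/I)>e$. Then $h_I(m+e)\geq(e+1)\binom{m+D}{D}$ for all $m\geq0$.
\end{theorem}

\begin{proof}
The function $h_I$ is the Hilbert function of the homogeneous ideal generated by $\gr I$ in $(\gr U)[x_0]$. By \cite[Theorem 2.3]{Sombra}, a homogeneous ideal of projective dimension $D'\geq0$ and degree $e'$ has Hilbert function at least $\sum_{0\leq i\leq\min(e'-1,l)}\binom{l-i+D'}{D'}$ at $l\geq1$. Take $l=m+e$. If $D'=D$ and $e'>e$, this is at least $\sum_{i=0}^e\binom{l-i+D}{D}$. If $D'>D$, it is at least $\binom{l+D+1}{D+1}=\sum_{i=0}^l\binom{l-i+D}{D}$. Both give the claim.
\end{proof}

\subsection{Gr\"obner bases and linear equations}

Fix a basis $x_1,\ldots,x_n$ of $\g$ and the degree-lexicographic order on the monomials $x^\alpha$, $\alpha\in\mathbb N^n$. Put $\beta(n,d)=2(d^2/2+d)^{2^{n-1}}$. Since $d^2/2+d\leq\frac38(2d)^2$ for $d\geq1$, we have
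\begin{equation}\label{eq:beta}
\beta(n,d)+1\leq(2d)^{2^n},\qquad 3\beta(n+2,d)\leq(2d)^{2^{n+2}}.
\end{equation}

\begin{theorem}[Aschenbrenner--Leykin]\label{thm:AL}
Let $f_1,\ldots,f_r\in U_d$ and $I=\sum_iUf_i$.
\begin{enumerate}
\item $I$ has a Gr\"obner basis of elements of degree at most $\beta(n,d)$.
\item Each $f\in I$ can be written as $\sum_iu_if_i$ with $\deg u_i\leq\deg f+\beta(n,d)$.
\item The left module of solutions of $\sum_iu_if_i=0$ is generated by solutions of degree at most $3\beta(n,d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Theorem 0.1 and Corollary 0.3 of \cite{AL}.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $I_1,\ldots,I_s$ be left ideals generated in degree at most $d$, and let $v_1,\ldots,v_s\in U_d$. The left ideal $\{f\mid fv_i\in I_i\text{ for all }i\}$ is generated in degree at most $(2d+2s)^{2^{n+2}}$.
\end{lemma}

\begin{proof}
Let $g_{ij}\in U_d$ generate $I_i$. The left ideal consists of the first coordinates of the solutions of the system $Xv_i+\sum_jY_{ij}g_{ij}=0$, $1\leq i\leq s$. Over $U[t_1,t_2]=U(\g\oplus k^2)$, put $\tau_i=t_1^it_2^{s-i}$ and consider the single equation
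\[
X\sum_iv_i\tau_i+\sum_{i,j}Y_{ij}g_{ij}\tau_i=0 .
\]
Every solution of the system solves this equation. Conversely, setting $t_1=t_2=0$ in a solution of the equation gives a solution of the system, as one sees from the terms of degree $s$ in $t_1,t_2$. So generators for the solutions of the equation specialize to generators for the solutions of the system. Now apply Theorem \ref{thm:AL}(3) and \eqref{eq:beta}.
\end{proof}

\subsection{Degree functions and microlocalization}

\begin{definition}
A \emph{degree function} on a $k$-algebra $A$ is a map $\varphi\colon A\to\mathbb R\cup\{-\infty\}$ such that $\varphi(0)=-\infty$, $\varphi\leq0$ on $k$, and
\[
\varphi(f+g)\leq\max\{\varphi(f),\varphi(g)\},\qquad\varphi(fg)\leq\varphi(f)+\varphi(g).
\]
Its \emph{null ideal} is $\varphi^{-1}(-\infty)$. We put $\gr_\varphi A=\bigoplus_{r\in\mathbb R}\{\varphi\leq r\}/\{\varphi<r\}$. If $\varphi(f)$ is finite, the \emph{symbol} $\sigma_\varphi(f)$ is the class of $f$ in degree $\varphi(f)$.
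\end{definition}

If $\psi\leq\varphi$ are degree functions, the identity of $A$ induces a graded homomorphism $\gr_\varphi A\to\gr_\psi A$. A quotient $A$ of $U$ has the filtration $A_m$ by the images of the $U_m$. We write $\deg$ for the corresponding degree function and $\gr A$ for its graded ring, which is commutative.

\begin{theorem}[Microlocalization]\label{thm:micro}
Let $A$ be a quotient of $U$, and let $\Theta$ be a multiplicative set of nonzero homogeneous elements of $B=\gr A$. There is a $k$-algebra $Q$, complete with respect to a degree function $w$ that is integer-valued on $Q\setminus\{0\}$, and a homomorphism $A\to Q$ with $w(f)\leq\deg f$ for $f\in A$, such that the induced map $B\to\gr_wQ$ is the localization map $B\to\Theta^{-1}B$.
\end{theorem}

\begin{proof}
See \cite{vdE,AVV}. Elements of $\Theta$ may be zero divisors, so we recall the construction. Let $\widetilde A=\bigoplus_mA_mh^m$ be the Rees ring. In the Noetherian ring $\widetilde A/h^j\widetilde A$ every inner derivation is nilpotent, so the homogeneous lifts of elements of $\Theta$ form an Ore set. Let $\widetilde Q$ be the degreewise inverse limit over $j$ of the localizations. By exactness of localization, $h$ is regular in $\widetilde Q$ and $\widetilde Q/h\widetilde Q=\Theta^{-1}B$. Then $Q=\widetilde Q/(h-1)$.
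\end{proof}

\begin{theorem}[Gabber; see Bj\"ork]\label{thm:Gabber}
A pure finitely generated $U$-module $M$ has a good filtration for which $\gr M$ is a pure $\gr U$-module.
\end{theorem}

\begin{proof}
See \cite[A:IV.4.10 and 4.11]{Bjork}, restated as \cite[Proposition 4.4.1]{BVWZ}. Purity is defined there by means of the grade, which over $U$ and $\gr U$ is $n$ minus the dimension.
\end{proof}

\subsection{Graded orders}

In this subsection $R=k[z_1,\ldots,z_D]$, where $D\geq1$ and each $z_i$ has the same degree $q\geq 1$, and $L$ is the fraction field of $R$. Modules and algebras are graded by $\mathbb R$, and $R$ is central in every $R$-algebra.

For a finitely generated graded $R$-module $M$ and $0<t<1$, put
\[
H_M(t)=\sum_r(\dim_kM_r)\,t^r,\qquad p_M(t)=(1-t^q)^DH_M(t).
\]
Then $p_M$ is a finite linear combination of real powers of $t$, and $p_M(1)$ is the rank of $M$. We define $\lambda_R(M)=p_M'(1)$. If $M$ is free, this is the sum of the degrees of a homogeneous basis.

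Suppose that $M$ is torsion-free and that $\Phi\subseteq M$ is a graded free submodule of the same rank. Put
\[
\Delta(M/\Phi)=\prod_\pi\pi^{\operatorname{length}(M/\Phi)_{(\pi)}},
\]
where $(\pi)$ runs over the primes of height one. This is a homogeneous polynomial, defined up to a scalar.

\begin{lemma}\label{lem:index}
Let $\Delta=\Delta(M/\Phi)$. Then $\Delta M\subseteq\Phi$ and $\deg\Delta=\lambda_R(\Phi)-\lambda_R(M)$.
\end{lemma}

\begin{proof}
We have $\Delta M\subseteq\bigcap_\pi\Phi_{(\pi)}=\Phi$. For the second claim, filter $M/\Phi$ by shifts of modules $R/\mathfrak p$ with $\mathfrak p$ a nonzero homogeneous prime. A factor with $\mathfrak p=(\pi)$ contributes $t^r(1-t^{\deg\pi})$ to $p_M-p_\Phi$, and this has derivative $-\deg\pi$ at $1$. The contribution of any other factor vanishes to order at least two at $1$.
\end{proof}

When the trace form is nondegenerate, the inequality in the next lemma says that the discriminant has nonnegative degree. The proof below also covers inseparable algebras.

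\begin{lemma}\label{lem:slope}
Let $k$ be infinite. Let $G$ be a graded $R$-algebra that is finitely generated and torsion-free as a module, with $\Lambda=G\otimes_RL$ semisimple. Then $\lambda_R(G)\geq0$.
\end{lemma}

\begin{proof}
Fix a graded free $\Phi\subseteq G$ of full rank and let $\Delta=\Delta(G/\Phi)$. We must show that $\deg\Delta\leq\lambda_R(\Phi)$.

We first reduce to $D\leq2$. If $D>2$, change variables linearly so that $\Delta$ is monic in $z_1$. Let $R'=k'[z_1,z_2]\subseteq L$, where $k'=k(z_3/z_2,\ldots,z_D/z_2)$. Then $R\subseteq R'$, and $R'[z_2^{-1}]$ is the localization of $R$ at the nonzero forms in $z_2,\ldots,z_D$. Each prime factor $\pi$ of $\Delta$ is monic in $z_1$ up to a scalar. So it remains prime in $R'$, and $R'_{(\pi)}=R_{(\pi)}$. Hence $\Delta$ divides $\Delta(R'G/R'\Phi)$, and we may replace $k,R,G,\Phi$ by $k',R',R'G,R'\Phi$.

Now let $D\leq2$. Replacing $G$ by its reflexive hull $\bigcap_\pi G_{(\pi)}$, which is again a graded algebra, does not change $\Delta$. So we may assume that $G$ is free, with homogeneous basis $u_1,\ldots,u_\rho$ of degrees $a_1\leq\cdots\leq a_\rho$. Let $\Lambda_r$ be the $L$-span of the $u_i$ with $a_i\leq r$. Since $R$ has no elements of negative degree, $\Lambda_r\Lambda_s\subseteq\Lambda_{r+s}$ and $1\in\Lambda_0$.

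Let $X$ be the direct sum of one copy of each simple $\Lambda$-module and put $C=\End_\Lambda(X)$. Then $C$ is a product of division rings and $\Lambda=\End_C(X)$. The $C$-submodules $X_r=\Lambda_rX$ form a finite increasing filtration from $0$ to $X$, with $\Lambda_sX_r\subseteq X_{r+s}$. Split it over $C$, so that $X_r=\bigoplus_{r'\leq r}X^{(r')}$. Then
\[
\Lambda=\bigoplus_s\Lambda^{(s)},\quad\text{where}\quad\Lambda^{(s)}=\bigoplus_r\Hom_C(X^{(r)},X^{(r+s)}),
\]
and $\Lambda_s\subseteq\bigoplus_{s'\leq s}\Lambda^{(s')}$. List each $s$ with multiplicity $\dim_L\Lambda^{(s)}$, as $a_1'\leq\cdots\leq a_\rho'$. The inclusion gives $a_i\geq a_i'$ for all $i$. Since $\dim_L\Lambda^{(s)}=\dim_L\Lambda^{(-s)}$, we obtain $\lambda_R(G)=\sum a_i\geq\sum a_i'=0$.
\end{proof}

\begin{theorem}[Shirshov]\label{thm:Shirshov}
Suppose that an algebra over a commutative ring satisfies a monic multilinear identity and has a finite generating set in which every word is integral. Then it is finitely generated as a module.
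\end{theorem}

\begin{proof}
See \cite[\S13.8]{MR}.
\end{proof}

\begin{theorem}\label{thm:order}
Let $k$ be infinite. Let $G$ be a semiprime graded $R$-algebra that is torsion-free of finite rank and whose homogeneous elements are integral over $R$. Then $G$ is a finitely generated $R$-module and $\lambda_R(G)\geq0$.
\end{theorem}

\begin{proof}
The algebra $G\otimes_RL$ is semiprime and finite-dimensional, hence semisimple. Fix a graded free $\Phi\subseteq G$ of full rank, and consider the subalgebras $G'\supseteq\Phi$ generated by finitely many homogeneous elements. They satisfy a standard identity, so they are finite modules by Theorem \ref{thm:Shirshov}. By Lemmas \ref{lem:index} and \ref{lem:slope}, $\deg\Delta(G'/\Phi)\leq\lambda_R(\Phi)$.

Choose $G'$ so that $\Delta=\Delta(G'/\Phi)$ has maximal degree. For any larger such subalgebra $G''$, the polynomial $\Delta$ divides $\Delta(G''/\Phi)$, so the two agree. Thus $G\subseteq\Delta^{-1}\Phi$ by Lemma \ref{lem:index}. So $G$ is a finite module, and Lemma \ref{lem:slope} applies to it.
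\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of the bound on the Hilbert function}\label{sec:hilbert}

Let $P$ be prime, and put $A=U/P$, $B=\gr A$, $D=\GK A$, and $e=e(A)$. If $D=0$, then $e=\dim_kA$ and Theorem \ref{thm:mult}(1) is trivial. So let $D\geq1$. The algebra $A\otimes_kk(t)$ is prime and has the same Hilbert function as $A$, so we may assume that $k$ is infinite.

Choose algebraically independent $y_1,\ldots,y_D\in B_1$ such that $B$ is finite over $S=k[y_1,\ldots,y_D]$. Its rank over $S$ is $e$. Put
\[
q=\begin{cases}1&\text{if $\operatorname{char}k=0$ or $\operatorname{char}k>e$,}\\ p^n&\text{if $0<\operatorname{char}k=p\leq e$,}\end{cases}
\qquad R=k[y_1^q,\ldots,y_D^q].
\]
Note that $s^q\in R$ for all $s\in S$.

Let $\Theta$ be the set of nonzero homogeneous elements of $S$. Let $(Q,w)$ be given by Theorem \ref{thm:micro}, and put $Q_r=\{\xi\in Q\mid w(\xi)\leq r\}$. A \emph{denominator} is an element of $A$ whose symbol in $B$ lies in $\Theta$. Products of denominators are denominators. Fix a denominator $y$ of degree $1$.

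\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item Each denominator $s$ is a unit of $Q$. If $\varphi\leq w$ is a degree function on $Q$, then $\varphi(s\xi)=\deg s+\varphi(\xi)=\varphi(\xi s)$ for all $\xi\in Q$.
\item $Q$ is left Artinian, $Q_0$ is left Noetherian, and each $Q_0/Q_{-r}$ with $r\geq1$ is a left $Q_0$-module of finite length.
\item For $\xi\in Q$ and $r\in\mathbb Z$, there are a denominator $s$ and $f\in A$ with $w(s\xi-f)<\deg s+r$.
\item There is a constant $C$ with $\deg f\leq w(f)+C$ for all $f\in A$. In particular, $A$ embeds in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift the inverse of $\sigma_w(s)$ and sum a geometric series. This shows that $s$ is a unit with $w(s^{\pm1})=\pm\deg s$, which gives the equalities.

(2) The ring $\gr_wQ=\Theta^{-1}B$ has finite dimension over the graded field $\Theta^{-1}S$. So its graded ideals satisfy both chain conditions, and each $Q_r/Q_{r-1}$ has finite length over $Q_0$. By completeness, lifts of generators of $\gr_wJ$ generate a left ideal $J$. Thus left ideals $J\subseteq J'$ with $\gr_wJ=\gr_wJ'$ are equal, and $Q$ is left Artinian. The same argument shows that $Q_0$ is left Noetherian, because $\gr_wQ_0=(\Theta^{-1}B)_0[y_1^{-1}]$ is Noetherian.

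(3) Start with $s=1$ and $f=0$. If $\eta=s\xi-f\neq0$, then since $\sigma_w(\eta)\in\Theta^{-1}B$ there are a denominator $s'$ and $f'\in A$ with $w(s'\eta-f')<\deg s'+w(\eta)$. Replacing $(s,f)$ by $(s's,s'f+f')$ lowers the integer $w(s\xi-f)-\deg s$. Repeat.

(4) If $J$ is a nonzero left ideal of $A$, then $JA$ is a quotient of a finite direct sum of copies of $J$. By Goldie's theorem $JA$ contains a regular element, hence a copy of $A$. So $A$ is pure as a left module.

Let $\gamma\colon A\to\mathbb Z\cup\{-\infty\}$ be the order function of a good filtration as in Theorem \ref{thm:Gabber}. Good filtrations are equivalent, so $|\gamma-\deg|\leq C_0$ on $A\setminus\{0\}$ for some $C_0$. The graded module of $\gamma$ is pure of dimension $D$, hence torsion-free over $S$. Therefore $\gamma(sf)=\deg s+\gamma(f)$ for each denominator $s$.

Let $r$ be an integer with $w(f)\leq r$. If $\deg f>r$, the symbol of $f$ vanishes in $\Theta^{-1}B$, so $\deg(sf)<\deg s+\deg f$ for some denominator $s$. Repeating with $sf$ and $r+\deg s$, we eventually find a denominator $s$ with $\deg(sf)\leq\deg s+r$. Then $\gamma(f)\leq r+C_0$, so $\deg f\leq r+2C_0$.
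\end{proof}

\begin{definition}
A degree function $\varphi$ on $Q$ is \emph{admissible} if $\varphi\leq w$, its null ideal is nilpotent, and, in case $q=1$,
\begin{equation}\label{eq:bracket}
\varphi([x,\xi])\leq\varphi(\xi)\qquad\text{for all }x\in\g,\ \xi\in Q.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:minimal}
There is an admissible degree function that is minimal for the pointwise order.
\end{lemma}

\begin{proof}
The function $w$ is admissible, since it is integer-valued and $\gr_wQ$ is commutative. Let $\varphi$ be the pointwise infimum of a chain of admissible functions $\varphi_i$. It is a degree function, and it satisfies \eqref{eq:bracket} if $q=1$. For a nonzero idempotent $\epsilon$, the value $\varphi_i(\epsilon)$ is finite and $\varphi_i(\epsilon)\leq2\varphi_i(\epsilon)$. Hence $\varphi(\epsilon)\geq0$. An ideal of a left Artinian ring that contains no nonzero idempotent is nilpotent. So $\varphi$ is admissible, and Zorn's lemma applies.
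\end{proof}

Fix such a minimal $\varphi$, with null ideal $\Null$ and symbol map $\sigma$. Since $A$ is prime, $A\cap\Null=0$. Put $T=\gr_\varphi Q$ and $G=\gr_\varphi A\subseteq T$. There is a graded homomorphism $B\to G$, and by Lemma \ref{lem:Q}(1) it sends the elements of $\Theta$ to units of $T$.

\subsubsection{Proof that $G$ is semiprime}

\begin{lemma}\label{lem:rank}
$R$ is central in $T$, and $T=(\Theta\cap R)^{-1}G$. The $R$-module $G$ is torsion-free of rank at most $eq^D$.
\end{lemma}

\begin{proof}
Let $x\in\g$ have symbol $y_i$ in $B$. If $q=1$, then $\varphi([x,\xi])<\varphi(\xi)+1$ for $\xi\notin\Null$ by \eqref{eq:bracket}, so $y_i$ is central in $T$. Put $s_i=x$ in this case. If $q=p^n$, the endomorphisms $(\ad x)^{p^j}$ of $\g$, $0\leq j\leq n$, are linearly dependent by the Cayley--Hamilton theorem. Raising a relation to a power of $p$, we find $\theta(X)=X^q+\sum_{j<n}c_jX^{p^j}$ with $\theta(\ad x)=0$ on $\g$. Then $s_i=\theta(x)$ is central in $U$, and its symbol in $B$ is $y_i^q$. So in both cases $R$ is central in $G$.

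Let $\xi\notin\Null$. Lemma \ref{lem:Q}(3) with $r\leq\varphi(\xi)$ gives $\varphi(s\xi-f)<\varphi(s\xi)$, so $\sigma(s)\sigma(\xi)=\sigma(f)$. Hence $\sigma(s)^q\sigma(\xi)\in G$. This proves that $T=(\Theta\cap R)^{-1}G$ and that $R$ is central in $T$. Nonzero homogeneous elements of $R$ are units of $T$, so $G$ is torsion-free.

Suppose that $\sigma(f_1),\ldots,\sigma(f_\rho)$ are independent over $R$, with $f_j\in A$. The elements $s_1^{\alpha_1}\cdots s_D^{\alpha_D}f_j$ have $k$-linearly independent symbols, so they are linearly independent. Therefore $\rho\binom{m+D}{D}\leq h_P(qm+\max_j\deg f_j)$ for all $m$, which gives $\rho\leq eq^D$.
\end{proof}

\begin{theorem}\label{thm:semiprime}
$G$ is semiprime.
\end{theorem}

\begin{proof}
Suppose not. The top homogeneous components of the elements of a nonzero nilpotent ideal of $G$ generate a nonzero homogeneous nilpotent ideal of $T$. By Lemma \ref{lem:rank}, $T$ has dimension at most $eq^D$ over the graded field $(\Theta\cap R)^{-1}R$. So it has a largest homogeneous nilpotent ideal $\mathfrak r\neq0$, and $\mathfrak r^{eq^D}=0$. Let $\mathfrak n$ be the last nonzero power of $\mathfrak r$, so that $\mathfrak n^2=0$.

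Suppose that $q=1$. By \eqref{eq:bracket}, each $x\in\g$ induces a derivation $\delta_x$ of $T$ of degree $0$. A standard argument shows that $\delta_x$ preserves $\mathfrak r$. Indeed, for $a_1,\ldots,a_e\in\mathfrak r$ we have
\[
0=\delta_x^e(a_1\cdots a_e)\equiv e!\,\delta_x(a_1)\cdots\delta_x(a_e)\pmod{\mathfrak r},
\]
and $e!\neq0$ in $k$. So the homogeneous ideal $\mathfrak r+\delta_x(\mathfrak r)$ is nilpotent and equals $\mathfrak r$. It follows that $\delta_x(\mathfrak n)\subseteq\mathfrak n$.

Now let $q$ be arbitrary. Since $T$ has finite rank, the set $\Gamma=\{r\mid T_r\neq0\}$ is a finite union of cosets of $q\mathbb Z$. It contains $0$. Choose $\varepsilon>0$ such that every positive number $r+r'-r''$ with $r,r',r''\in\Gamma$ exceeds $2\varepsilon$. Call $\xi\in Q$ \emph{special} if $\xi\notin\Null$ and $\sigma(\xi)\in\mathfrak n$. Put
\[
\psi(\xi)=\begin{cases}\varphi(\xi)-\varepsilon&\text{if $\xi$ is special,}\\ \varphi(\xi)&\text{otherwise.}\end{cases}
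\]
We show that $\psi$ is admissible, which contradicts the minimality of $\varphi$. Its null set is $\Null$ and it is constant on cosets of $\Null$. So it suffices to check the required inequalities for $\xi,\eta\notin\Null$.

\emph{Sums.} Let $a=\max\{\varphi(\xi),\varphi(\eta)\}$ and $a'=\max\{\psi(\xi),\psi(\eta)\}$, so $a-\varepsilon\leq a'\leq a$. If $a'=a$, then $\psi(\xi+\eta)\leq a'$. If $a'<a$, the classes of $\xi$ and $\eta$ in $T_a$ lie in $\mathfrak n$. Then either $\xi+\eta$ is special or $\varphi(\xi+\eta)<a-2\varepsilon$. In both cases $\psi(\xi+\eta)\leq a-\varepsilon\leq a'$.

\emph{Products.} If $\sigma(\xi)\sigma(\eta)=0$, then
\[
\psi(\xi\eta)\leq\varphi(\xi\eta)<\varphi(\xi)+\varphi(\eta)-2\varepsilon\leq\psi(\xi)+\psi(\eta).
\]
Otherwise $\sigma(\xi\eta)=\sigma(\xi)\sigma(\eta)$. At most one of $\xi,\eta$ is then special, since $\mathfrak n^2=0$, and if one is, so is $\xi\eta$. Again $\psi(\xi\eta)\leq\psi(\xi)+\psi(\eta)$.

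\emph{Brackets, when $q=1$.} If $\varphi([x,\xi])<\varphi(\xi)$, the difference exceeds $2\varepsilon$. Otherwise $\sigma([x,\xi])=\delta_x\sigma(\xi)$, so $[x,\xi]$ is special if $\xi$ is. In both cases $\psi([x,\xi])\leq\psi(\xi)$.
\end{proof}

\subsubsection{Proof that $G$ is integral over $R$}

We first compare $\varphi$ with $w$ modulo $\Null$, by the argument of Chevalley's lemma on complete local rings \cite{Chev}.

\begin{lemma}\label{lem:Chevalley}
There is an integer $C$ such that every $\xi\in Q$ with $\varphi(\xi)\leq0$ lies in $Q_C+\Null$.
\end{lemma}

\begin{proof}
The sets $X_j=\{\xi\in Q_0\mid\varphi(\xi)\leq-j\}$ form a descending chain of left ideals of $Q_0$. By Lemma \ref{lem:Q}(2), there are integers $j_1<j_2<\cdots$ with $X_{j_r}\subseteq X_j+Q_{-r}$ for all $j$. Given $\xi_1\in X_{j_1}$, choose successively $\xi_{r+1}\in X_{j_{r+1}}$ with $\xi_{r+1}-\xi_r\in Q_{-r}$. The limit $\xi_\infty$ satisfies $\varphi(\xi_\infty)\leq\max\{-j_r,-r\}$ for all $r$, so it lies in $\Null$. Thus $X_{j_1}\subseteq Q_{-1}+\Null$.

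Now suppose that $\varphi(\xi)\leq0$ and $w(\xi)=m>j_1$. Then $y^{-m}\xi\in X_{j_1}$, so $\xi\in Q_{m-1}+\Null$. Changing $\xi$ by an element of $\Null$ does not change $\varphi(\xi)$, so we can repeat this until $w(\xi)\leq j_1$.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $f\in A$ with $\varphi(f)=a\in\mathbb Z$. Then $\deg(f^j)-ja$ is bounded above for $j\geq0$.
\end{lemma}

\begin{proof}
The elements $y^{-ja}f^j$ satisfy $\varphi\leq0$. By Lemma \ref{lem:Chevalley}, their classes lie in $(Q_C+\Null)/\Null$. This is a Noetherian left $Q_0$-module, because $Q_C=Q_0y^C$. So one of these classes is a combination of the earlier ones. That is, for some $r\geq1$,
\begin{equation}\label{eq:relation}
f^r=\sum_{i<r}c_if^i+\nu,\qquad c_i\in Q_{(r-i)a},\quad\nu\in\Null .
\end{equation}
Choose an integer $K\geq0$ with $w(f^i)\leq ia+K$ for $i<r$ and $w(\nu)\leq ra+K$. We claim that
\[
f^j\in Q_{ja+(t+1)K}+\Null^t\qquad\text{for all }j,t\geq0,
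\]
where $\Null^0=Q$. We use induction on $t$ and, for fixed $t$, on $j$. The claim is clear if $t=0$ or $j<r$. Otherwise multiply \eqref{eq:relation} on the right by $f^{j-r}$. Each term $c_if^{j-r+i}$ lies in the required set by induction on $j$. By induction on $t$,
\[
\nu f^{j-r}\in\nu\bigl(Q_{(j-r)a+tK}+\Null^{t-1}\bigr)\subseteq Q_{ja+(t+1)K}+\Null^t .
\]
This proves the claim. Taking $t$ with $\Null^t=0$ shows that $w(f^j)-ja$ is bounded above, and Lemma \ref{lem:Q}(4) finishes the proof.
\end{proof}

\begin{theorem}\label{thm:integral}
Every homogeneous element of $G$ is integral over $R$.
\end{theorem}

\begin{proof}
Let $u=\sigma(f)$ have degree $a$, with $f\in A$. We may assume that $u$ is not nilpotent, so that $u^j=\sigma(f^j)$ for all $j$. The numbers $ja$ lie in finitely many cosets of $q\mathbb Z$, because $G$ has finite rank. So $a$ is rational, and after replacing $f$ by a power we may assume that $a\in\mathbb Z$.

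Let $\widetilde A=\bigoplus_mA_mh^m\subseteq A[h^{\pm1}]$ be the Rees ring, which is left Noetherian. By Lemma \ref{lem:powers}, all powers of $fh^a$ lie in $\widetilde Ah^{-C}$ for one integer $C$. Hence $f^r\in\sum_{i<r}A_{(r-i)a}f^i$ for some $r\geq1$. Let $\overline B$ be the image of $B$ in $G$. Taking classes in $G_{ra}$ gives $u^r\in\sum_{i<r}\overline Bu^i$. So the finite $R$-module $\sum_{i<r}\overline Bu^i$ is closed under right multiplication by $u$, and therefore contains $R[u]$.
\end{proof}

\subsubsection{Comparison of Hilbert series}

\begin{proof}[Proof of Theorem \ref{thm:mult}(1)]
By Lemma \ref{lem:rank} and Theorems \ref{thm:semiprime} and \ref{thm:integral}, we may apply Theorem \ref{thm:order}. So $G$ is a finite $R$-module and $\lambda_R(G)\geq0$.

Let $M=\gr_wA\subseteq\Theta^{-1}B$. By Lemma \ref{lem:Q}(4), $w$ defines a good filtration on $A$, so $M$ is a finite $S$-module. It is torsion-free and contains the image of $B$. Its rank is therefore $e$ over $S$ and $eq^D$ over $R$. Both $w$ and $\varphi$ are finite on $A\setminus\{0\}$, with values in a discrete set that is bounded below. Since $\varphi\leq w\leq\deg$, for every real $r$ we have
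\begin{equation}\label{eq:compare}
\dim_kA_{\lfloor r\rfloor}\leq\sum_{s\leq r}\dim_kM_s\leq\sum_{s\leq r}\dim_kG_s .
\end{equation}
Integrating the second inequality against $\log(1/t)\,t^r\,dr$ gives $H_M(t)\leq H_G(t)$. Thus $p_M(t)\leq p_G(t)$ for $0<t<1$, where both are formed over $R$. On the other hand $p_G(1)\leq eq^D=p_M(1)$. So the two functions agree at $1$, and
\[
\lambda_R(M)\geq\lambda_R(G)\geq0 .
\]
Since $(1-t^q)^D=(1+t+\cdots+t^{q-1})^D(1-t)^D$, we have
\[
\lambda_R(M)=q^D\bigl(\lambda_S(M)+eD(q-1)/2\bigr).
\]
Hence $\lambda_S(M)\geq-eD(q-1)/2$.

The algebra $B\otimes_S\operatorname{Frac}S$ has dimension $e$ and is generated by $B_1$. So the spans in it of $B_0+\cdots+B_j$ increase strictly until they are the whole algebra. It therefore has a basis of homogeneous elements of $B$, the $i$th of degree between $0$ and $i-1$. Their images span a graded free $S$-module $\Phi\subseteq M$ with $\lambda_S(\Phi)\leq e(e-1)/2$. By Lemma \ref{lem:index}, multiplication by $\Delta=\Delta(M/\Phi)$ embeds $M$ in $\Phi$, and
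\[
\deg\Delta\leq\frac{e(e-1)}2+\frac{eD(q-1)}2\leq c .
\]
For $q>1$ the last step uses $q\leq e^n$ and $D\leq n$. Now \eqref{eq:compare} gives
\[
h_P(m)\leq\sum_{s\leq m+c}\dim_k\Phi_s\leq e\binom{m+c+D}{D}.\qedhere
\]
\end{proof}

\subsection{Minimal primes have bounded multiplicity}

From now on $k$ is again arbitrary, and we drop the notation of Section \ref{sec:hilbert}. Put $b_1(n,d)=(2d)^{n2^n}$. The next lemma is a coarse form of the count of standard pairs in \cite{STV}.

\begin{lemma}\label{lem:boxes}
Let $I$ be an ideal generated in degree at most $d$. For $0\leq j\leq n$, let $J_j\supseteq I$ be a left ideal with $\GK J_j/I\leq j$. Then $\sum_je_j(J_j/I)\leq b_1(n,d)$.
\end{lemma}

\begin{proof}
For a left ideal $J$, let $\operatorname{in}(J)\subseteq\mathbb N^n$ be its set of leading exponents, which is closed under adding elements of $\mathbb N^n$. The dimension of $(J_j\cap U_m)/(I\cap U_m)$ is the number of $\alpha$ with $|\alpha|\leq m$ in the set $Z_j=\operatorname{in}(J_j)\setminus\operatorname{in}(I)$.

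Let $l=\lfloor\beta(n,d)\rfloor$, and call the fibers of $\alpha\mapsto(\min\{\alpha_i,l\})_i$ \emph{boxes}. Each box is a translate of a coordinate monoid $\mathbb N^i$, and we call $i$ its dimension. By \eqref{eq:beta} there are $(l+1)^n\leq b_1(n,d)$ boxes. By Theorem \ref{thm:AL}(1), each box is contained in $\operatorname{in}(I)$ or disjoint from it. So if a box of dimension $i$ meets $Z_j$, then $Z_j$ contains a translate of $\mathbb N^i$, and $i\leq j$. Hence $e_j(J_j/I)$ is at most the number of boxes of dimension $j$.
\end{proof}

We combine this with the standard construction of affiliated series of bimodules.

\begin{theorem}\label{thm:series}
Let $I\subsetneq J$ be ideals, with $I$ generated in degree at most $d$, and let $N=b_1(n,d)$. There are primes $P_1,\ldots,P_s\supseteq I$, not necessarily distinct, such that $s\leq N$ and
\[
JP_1\cdots P_s\subseteq I,\qquad\GK U/P_i\leq\GK J/I,\qquad e(U/P_i)\leq N^2 .
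\]
\end{theorem}

\begin{proof}
Let $J_j/I$ be the largest left submodule of $J/I$ of dimension at most $j$. It is preserved by right multiplications, so $I=J_{-1}\subseteq\cdots\subseteq J_n=J$ are ideals. Each nonzero $M=J_j/J_{j-1}$ is pure of dimension $j$ as a left module. By Lemma \ref{lem:boxes}, the multiplicities of these factors add up to at most $N$.

We refine the chain. Let $P$ be maximal among the right annihilators of nonzero subbimodules of such an $M$. Then $P$ is prime, and it is the right annihilator of the subbimodule $M'=\{m\in M\mid mP=0\}$. If $P=p_1U+\cdots+p_rU$, the map $m\mapsto(mp_i)_i$ embeds $M/M'$ in $M^r$ as a left module. So $M/M'$ is zero or pure of dimension $j$, and we can continue with it. We obtain a chain of ideals from $I$ to $J$ whose factors are pure as left modules, have prime right annihilators, and have multiplicities adding up to at most $N$. Let $P_1,\ldots,P_s$ be these annihilators, listed from the top. Then $s\leq N$, $P_i\supseteq I$, and $JP_1\cdots P_s\subseteq I$.

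Now let $M$ be a factor of the refined chain, with dimension $j$ and right annihilator $P$. There are $m_1,\ldots,m_r\in M$, with $r\leq e(M)$, such that $M/\sum Um_i$ has dimension less than $j$. Indeed, while the quotient has dimension $j$ it has a cyclic submodule of dimension $j$, and factoring this out lowers $e_j$. If $m_ia=0$ for all $i$, then the left submodule $Ma$ is a quotient of $M/\sum Um_i$. By purity it is zero, so $a\in P$. Thus $a\mapsto(m_ia)_i$ embeds $U/P$ in $M^r$ as a right module. As $M$ is a finitely generated right $U/P$-module, we get $\GK U/P=j$ and $e(U/P)\leq r\,e(M)\leq N^2$.
\end{proof}

\subsection{Multiplicity bounds the degrees of generators}

Put $b_2(n,E)=5n^2E^{n+2}$.

\begin{lemma}\label{lem:approx}
Let $P$ be prime with $e(U/P)\leq E$, and let $P^\circ$ be the ideal generated by $P\cap U_{b_2(n,E)}$. Then $U/P^\circ$ and $U/P$ have the same dimension and the same multiplicity.
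\end{lemma}

\begin{proof}
Let $D,e,c$ be as in Theorem \ref{thm:mult}, and put $m=2eD(e+c)$. Since $c\leq nE^{n+1}$, we have $m+e\leq b_2(n,E)$, and so $h_{P^\circ}(m+e)=h_P(m+e)$. If the lemma fails, Theorems \ref{thm:lower} and \ref{thm:mult}(1) give
\[
(e+1)\binom{m+D}{D}\leq e\binom{m+e+c+D}{D}.
\]
But the quotient of the second binomial coefficient by the first is
\[
\prod_{i=1}^D\Bigl(1+\frac{e+c}{m+i}\Bigr)\leq\exp\Bigl(\frac1{2e}\Bigr)<1+\frac1e .\qedhere
\]
\end{proof}

\begin{notation}\label{not:bounds}
For $E\geq1$ let
\begin{align*}
N_1&=b_1(n,b_2(n,E)),\\
N_2&=N_1\,b_2(n,N_1^2),\\
b_3(n,E)&=\bigl(2N_2+2(N_2+1)^n\bigr)^{2^{n+2}}.
\end{align*}
\end{notation}

\begin{theorem}\label{thm:generation}
A prime $P$ with $e(U/P)\leq E$ is generated in degree at most $b_3(n,E)$.
\end{theorem}

\begin{proof}
Let $D=\GK U/P$, and let $P^\circ$ be as in Lemma \ref{lem:approx}. Note that $b_2(n,E)\leq N_2\leq b_3(n,E)$, so we may assume that $P^\circ\neq P$. By additivity of $e_D$, we have $\GK P/P^\circ<D$. Theorem \ref{thm:series} gives primes $P_1,\ldots,P_s$, with $s\leq N_1$, such that
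\[
PP_1\cdots P_s\subseteq P^\circ,\qquad\GK U/P_i<D,\qquad e(U/P_i)\leq N_1^2 .
\]
Let $V_i=P_i\cap U_{b_2(n,N_1^2)}$. By Lemma \ref{lem:approx} applied to $P_i$, the quotient $U/UV_i$ has dimension less than $D$. Hence $V_i\not\subseteq P$. By Lemma \ref{lem:stable}, the stable subspace $V=V_1\cdots V_s\subseteq U_{N_2}$ is not contained in $P$ either.

We have $PV\subseteq P^\circ$. Conversely, if $fV\subseteq P^\circ$, then $f\in P$ by Lemma \ref{lem:stable}. Therefore
\[
P=\{f\in U\mid fV\subseteq P^\circ\}.
\]
Apply Lemma \ref{lem:quotient} to a basis of $V$, which has at most $(N_2+1)^n$ elements.
\end{proof}

\subsection{Polynomial bounds on primeness}\label{sec:estimates}

\begin{theorem}\label{thm:prime}
Let $I$ be a proper ideal generated in degree at most $d$. Put $N=b_1(n,d)$, $N_3=b_3(n,N^2)$, and $N_4=(2N_3+2N)^{2^{n+2}}$.
\begin{enumerate}
\item If $I$ is prime up to $NN_3$, then $I$ is prime.
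\item There are at most $N$ primes minimal over $I$, each generated in degree at most $N_3$.
\item $\sqrt I$ is generated in degree at most $N_4$. If $I$ is semiprime up to $NN_4$, then $I=\sqrt I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:series} with $J=U$ gives primes $P_1,\ldots,P_s\supseteq I$ with $s\leq N$ and $P_1\cdots P_s\subseteq I$. By Theorem \ref{thm:generation}, $P_i$ is generated by $V_i=P_i\cap U_{N_3}$. Every prime minimal over $I$ is one of the $P_i$, which proves (2).

If $I$ is not prime, then no $P_i$ equals $I$, so no $V_i$ lies in $I$. Let $j\geq2$ be least with $V_1\cdots V_j\subseteq I$. Choose $f\in V_1\cdots V_{j-1}$ and $g\in V_j$, both outside $I$. They have degree at most $NN_3$, and $fUg\subseteq V_1\cdots V_jU\subseteq I$ by Lemma \ref{lem:stable}. This proves (1).

Since $\sqrt I=\bigcap P_i$, Lemma \ref{lem:quotient} with all $v_i=1$ shows that $\sqrt I$ is generated by $V=\sqrt I\cap U_{N_4}$. We have $V^s\subseteq I$. If $I\neq\sqrt I$, there is $1\leq j<s$ with $V^j\not\subseteq I$ and $V^{j+1}\subseteq I$. Any $f\in V^j\setminus I$ has degree at most $NN_4$ and satisfies $fUf\subseteq V^{2j}U\subseteq I$. This proves (3).
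\end{proof}

It remains to estimate these numbers.

\begin{lemma}\label{lem:b3}
$b_3(n,E)\leq(2E)^{192n^44^n}$.
\end{lemma}

\begin{proof}
We have $2b_2(n,E)=10n^2E^{n+2}\leq(2E)^{4n}$, so $N_1\leq(2E)^{4n^22^n}$. As $N_1\geq4$, we have $2N_1^2\leq N_1^{5/2}$, and so
\begin{align*}
2N_2&\leq N_1(2N_1^2)^{4n}\leq N_1^{11n},\\
2N_2+2(N_2+1)^n&\leq3N_1^{11n^2}\leq N_1^{12n^2},\\
b_3(n,E)&\leq N_1^{48n^22^n}\leq(2E)^{192n^44^n}.\qedhere
\end{align*}
\end{proof}

Together with Theorem \ref{thm:generation}, this proves Theorem \ref{thm:mult}(2).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the notation of Theorem \ref{thm:prime} and put $Y=N^{n^44^n}=(2d)^{n^58^n}$. Then $Y\geq N\geq4$ and $b(n,d)=Y^{512}$. By Lemma \ref{lem:b3} and $2N^2\leq N^{5/2}$, we have $N_3\leq Y^{480}$. Hence $NN_3\leq Y^{481}\leq b(n,d)$, and
\[
NN_4\leq Y\,(4Y^{480})^{2^{n+2}}\leq(Y^{482})^{2^{n+2}}\leq b(n,d)^{2^{n+2}}=b'(n,d).\qedhere
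\]
\end{proof}

\begin{remark}
If $\g$ is solvable and $k$ has characteristic zero, primes of $U$ are completely prime \cite[3.7.2]{Dix}. In that case Theorem \ref{thm:main} shows that $U/I$ is a domain as soon as $fg\notin I$ for all $f,g\notin I$ of degree at most $b(n,d)$. We make no claim about complete primeness for other Lie algebras.
\end{remark}

\section{Algorithms and reduction modulo $p$}\label{sec:apps}

Because the bound does not depend on the field or on the structure constants, primeness is a first-order property.

\begin{theorem}\label{thm:definable}
Given $n,d,r$, one can compute a formula in the language of rings with the following property. Let $\g$ be a Lie algebra with basis $x_1,\ldots,x_n$ over any field $k$, and let $f_1,\ldots,f_r\in U_d$. Then the formula holds in $k$ at the structure constants of $\g$ and the coefficients of the $f_i$ if and only if the $f_i$ generate a prime ideal.
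\end{theorem}

\begin{proof}
In the basis $x^\alpha$, the product of two elements of bounded degree is given by computable integer polynomials in their coefficients and the structure constants. For $g\in U_m$, let $W(g)$ be the smallest stable subspace containing $g$. It lies in $U_m$ and is spanned by the elements $(\ad x_{i_1})\cdots(\ad x_{i_l})g$ with $l\leq\dim U_m$.

By Lemma \ref{lem:stable}, the ideal $I$ generated by the $f_i$ is the left ideal generated by the $W(f_i)$. By Theorem \ref{thm:AL}(2), membership in $I$ of an element of bounded degree is the solvability of a finite linear system, which is expressed by a formula. Also, $fUg\subseteq I$ if and only if $fW(g)\subseteq I$, because $UgU=W(g)U$. So ``$1\notin I$ and $I$ is prime up to $b(n,d)$'' is expressed by a formula, and Theorem \ref{thm:main}(1) applies.
\end{proof}

We use two elementary facts about a field extension $K/k$. For an ideal $I\subseteq U$ we have $(I\otimes K)\cap U=I$. If $P$ is a prime of $U\otimes K$, then $P\cap U$ is prime, since $fUg\subseteq P$ implies $f(U\otimes K)g\subseteq P$.

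\begin{proof}[Proof of Corollary \ref{cor:reduction}]
Over algebraically closed fields, the formula of Theorem \ref{thm:definable} is equivalent to a quantifier-free formula that does not depend on the characteristic. Evaluate the finitely many polynomials in this formula at the given data in $\mathcal O$, and let $a$ be the product of the nonzero values. If $a$ has nonzero image in $K$, the formula has the same truth value in $\overline K$ as in $\overline F$. So $I_{\overline K}$ is prime, and hence so is $I_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algorithm}]
Under the hypothesis on $k$, we can compute in $\overline k$ and find $k$-bases of its finitely generated subfields \cite[Chapter 19]{FJ}. Membership and inclusion of ideals are decidable by Theorem \ref{thm:AL}(2), and we may assume that $I$ is proper. By Theorem \ref{thm:definable} and effective quantifier elimination, primeness of ideals of $\overline U=U\otimes\overline k$ is decidable.

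Start with $J=I\otimes\overline k$. If $J$ is the unit ideal, discard it. If it is prime, record it. Otherwise search for $f,g\notin J$ with $f\overline Ug\subseteq J$, and repeat the procedure with $J+\overline Uf\overline U$ and with $J+\overline Ug\overline U$. This stops because $\overline U$ is Noetherian. Every prime containing $J$ contains $f$ or $g$, so the recorded primes $\overline P_1,\ldots,\overline P_s$ include those minimal over $I\otimes\overline k$. Hence some product of the $\overline P_i$ lies in $I\otimes\overline k$. It follows that the primes $\overline P_i\cap U$ contain $I$ and include all primes minimal over $I$.

Compute $\overline P_i\cap U_{b(n,d)}$ by linear algebra, and let $I_i$ be the ideal of $U$ that it generates. By Theorem \ref{thm:main}(2), each $I_i$ contains a prime minimal over $I$, and each such prime is one of the $I_i$. So the primes minimal over $I$ are the minimal members of the list $I_1,\ldots,I_s$. The ideal $I$ is prime exactly when it is one of them. By Theorem \ref{thm:main}(3), their intersection $\sqrt I$ is found by linear algebra in $U_{b'(n,d)}$.
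\end{proof}

The factorization hypothesis is needed for computing minimal primes, as the case $n=1$, $U=k[x]$ shows.

\begin{remark}
There is no analogous bound for maximality. Let $\g=\mathfrak{sl}_2(\mathbb C)$, let $L_m$ be the simple module of dimension $m+1$, and let $I_m$ be generated by the Casimir element minus its value on $L_m$. The only proper ideal strictly containing $I_m$ is the annihilator of $L_m$ \cite[4.9.22]{Dix}. The space $U_m/(I_m\cap U_m)$ has dimension $(m+1)^2$ and maps isomorphically onto $\End(L_m)$. So every $f\notin I_m$ of degree at most $m$ generates the unit ideal together with $I_m$. Yet $I_m$ is generated in degree $2$ and is not maximal.
\end{remark}

\end{document}
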